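\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\Cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{A Short Proof of the Growth Rate of Theta Lifts in $p$-adic Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

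\begin{abstract}
Cossutta and Marshall determined how fast the multiplicity of a cohomological theta lift grows in a $p$-adic congruence tower. We give a simpler proof of their theorem. The main step is an elementary lemma on the Heisenberg group, valid at every finite place, which replaces both the lattice model theorems of Howe and Waldspurger and Cossutta's results on ramification. The proof does not use $p$-adic Howe duality, and it applies to the tower at any prime.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Cossutta and Marshall \cite{CM} which counts the cohomological theta lifts of J.-S. Li in a tower of congruence covers. We begin with the setting. Let $F$ be a totally real field. Either $E=F$ and $\iota$ is the identity (case 1), or $E/F$ is quadratic and $\iota$ is its Galois involution (case 2). Fix $\eta=\pm1$ and a nondegenerate $\eta$-Hermitian space $V$ of dimension $n$ over $E$, and let $V'$ denote a nondegenerate $-\eta$-Hermitian space of dimension $n'\ge1$. Both forms are written $(\,,)$ and are linear in the first variable. Their isometry groups $G$ and $G'$ are a dual pair acting on the symplectic $F$-space
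\[
W=V\otimes_EV',\qquad [a\otimes y,\,b\otimes z]=\tr\big((a,b)(y,z)\big),\qquad \tr=\tr_{E/F}.
\]
In case 1 we take $n$ and $n'$ to be even. We work in the range of Li's theorem \cite{Li92}, namely
\begin{equation}\label{range}
n>\begin{cases}2n'+2,& G\text{ orthogonal},\\ 2n',& G\text{ unitary},\\ 2n'-2,& G\text{ symplectic}.\end{cases}
\end{equation}
This implies that $n\ge n'+2$, and that $V$ contains $n'$ mutually orthogonal hyperbolic planes at every finite place.

Write $G(\R)$ for $G(F\otimes_\Q\R)$. Let $\pi$ be one of the cohomological representations of $G(\R)$ which Li \cite{Li90} obtains by lifting a discrete series representation $\sigma$ of the isometry group of a space $V'_\infty$ over $E\otimes_\Q\R$. (In case 2 this forces $E$ to be totally imaginary.) From now on, $V'$ runs over the spaces with $V'\otimes_\Q\R\simeq V'_\infty$.

Call a space unramified at a finite place $v$ if $v\nmid2$ and it has a self-dual lattice at $v$. Fix a lattice $L\subset V$ which is self-dual wherever $V$ is unramified. For an ideal $\n\subset\OO_F$, let $K(\n)\subset G(\A_f)$ be the principal congruence subgroup of level $\n$ in the stabiliser of $L$. Let $G^0$ be the kernel of the determinant on $G$, and put
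\[
K^0(\n)=K(\n)\cap G^0(\A_f),\qquad X^0(\n)=G^0(F)\backslash G^0(\A)/K^0(\n).
\]
Take the theta lifts of all cusp forms of Archimedean type $\sigma$ on all the groups $G'$, and their twists by characters of the determinant. The $K(\n)$-fixed functions in their span restrict to a space of functions on $X^0(\n)$, and $m^0_\theta(\pi,\n)$ is the multiplicity of $\pi$ in this space. Section \ref{definitions} gives the precise definition.

Let $S$ consist of the Archimedean places, the places above primes which ramify in $E/\Q$, and the places where $V$ is ramified. Let $S'\supset S$ be a finite set such that the $S'$-units of $F$ realise every choice of signs at the real places.

\begin{theorem}\label{main}
For every prime $\p$ of $F$ and every ideal $\Cc\subset\OO_F$,
\[
m^0_\theta(\pi,\Cc\p^k)\ll (N\p)^{k\dim_FW/2}.
\]
There is an ideal $\Cc_0$, divisible only by primes in $S'$, such that for all large $k$,
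\[
m^0_\theta(\pi,\Cc\Cc_0\p^k)\gg (N\p)^{k\dim_FW/2}.
\]
The implied constants do not depend on $k$.
\end{theorem}

If $\p\notin S$ is inert and $\Pp$ is the prime of $E$ above it, the right hand sides equal $(N\Pp)^{nn'k/2}$, and this is Theorem 1 of \cite{CM}.

\begin{remark}
In \cite{CM} the pair $(V'_\infty,\sigma)$ is taken to be determined by $\pi$, and in \S3.3 there the multiplicity is written as a sum over exactly the lifts described above. We have built this into the definition.
\end{remark}

\begin{remark}
The range is written $n>2n'+4d-2$ in \cite{CM}. In this inequality, the two values of $d$ printed for case 1 in the arXiv version must be exchanged. Indeed, it is used there as Li's hypothesis and to supply local isotropic subspaces of dimension $n'$, and for orthogonal $G$ both uses require $n>2n'+2$. Read literally it would also admit orthogonal $G$ with $n=2n'$ or $2n'+2$, which neither the proof in \cite{CM} nor ours covers.
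\end{remark}

\subsection{Earlier Work and the Method of Proof}

Li \cite{Li92} proved that $\pi$ is automorphic, and Cossutta \cite{Co} gave the first bounds for its multiplicity among theta lifts. Cossutta and Marshall made these sharp, and deduced cases of the conjecture of Sarnak and Xue \cite{SX}; see also \cite{BMM}. For unitary groups one can also bound multiplicities with the much deeper endoscopic classification, as in \cite{GG}.

The proof in \cite{CM} factors each lift into local lifts by Howe duality. At $\p$ it applies Howe's theorem on the lattice model \cite[Ch.~5]{MVW}. At the other places it uses three results from \cite{Co} (Lemma 2.9 and Propositions 2.11 and 2.13) to control the space $V'$, the twist and the level. We use none of these results.

Our upper bound rests on Lemma \ref{key}. Suppose that a vector in the local Weil representation has level $\varpi^k$ for $G^0$, and is `new' for a lattice $L\otimes M$ in the Heisenberg group. The lemma says that $M$ contains $\varpi^{k+c}$ times its dual, where $c=0$ at almost all places. Its proof uses only the formula for the action of a unipotent element and a count of hyperplanes. It is the same at dyadic, ramified and split places, and it does not see twists. This one statement gives the exponent at $\p$, the control of the level elsewhere, and the finiteness of the set of $V'$. For the lower bound, one construction of test vectors serves at all places, and goes directly into the global inner product formula.

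Several ideas are borrowed. The plan of bounding lifts by a space of vector valued cusp forms, the cohomological estimate in Lemma \ref{count}(i), and the test vectors of section \ref{lower} all come from \cite{CM}; we reprove what we need. For unramified pairs, the generation statement that we deduce from Lemma \ref{key} is essentially Howe's. Waldspurger \cite{Wa} treated ramified pairs in odd residue characteristic, and Takeda \cite{T} some dyadic ones. Passing to an extremal lattice is a device from that theory, and from Freitag's work on singular modular forms \cite{Fr}. The last step of Lemma \ref{key} is the usual argument with almost invariant vectors. We have not seen the count of hyperplanes elsewhere.

Section \ref{review} recalls the Weil representation and Li's inner product formula. Section \ref{reduction} deduces Theorem \ref{main} from two local propositions, and section \ref{local} proves them.

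\section{Review of the Weil Representation}\label{review}

Let $\psi$ be the standard character of $\A/F$. We split the metaplectic cover over $G\times G'$ as in \cite{K}, using a Hecke character unramified outside $S$. The smooth vectors of the Weil representation then form a representation $\omega=\omega_\infty\otimes\omega_f$ of $G(\A)\times G'(\A)$, with an invariant inner product $\langle\,,\rangle$.

\subsection{The Local Theory}\label{localreview}

Fix a finite place $v$, which we omit from the notation. Let $\varpi$ be a uniformiser of $F_v$, let $q$ be the order of its residue field, and let $\OO$ be the maximal order of $E_v=E\otimes_FF_v$. Given a lattice $L'\subset V'$, define $K'$ and $K'(\varpi^k)$ as we did for $G$. All facts quoted in this subsection are standard; see \cite[Ch.~2]{MVW}.

The Heisenberg group acts irreducibly on $\omega$ by unitary operators $\rho(w)$, $w\in W$, with
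\[
\rho(w)\rho(w')=\psi(\tfrac12[w,w'])\rho(w+w'),\qquad \omega(g)\rho(w)\omega(g)^{-1}=\rho(gw).
\]
Call a compact subgroup $J\subset W$ \emph{small} if $\psi(\frac12[J,J])=1$. Then $\rho$ is a representation of $J$, and averaging over $J$ is the orthogonal projection $P(J)$ onto the fixed vectors $\omega^J$. If $J$ is a small lattice and $J^\perp$ is its dual for $\psi([\,,])$, then $\omega^J$ is irreducible under $\rho(J^\perp)$ and has dimension $|J^\perp/J|^{1/2}$. If $v\notin S$ and $L'$ is self-dual, then $\omega^{L\otimes L'}$ is spanned by a unit vector $\phi^0$, which is fixed by $K\times K'$.

\begin{lemma}\label{level}
Let $J$ be a small lattice. There is a $c$ such that, for all $m\ge0$, the space $\omega^{\varpi^mJ}$ is fixed by $K(\varpi^{2m+c})\times K'(\varpi^{2m+c})$. Its dimension is $q^{m\dim W}\dim\omega^J$.
\end{lemma}

\begin{proof}
Fix a nonzero $\phi\in\omega^J$. The space is spanned by the vectors $\rho(w)\phi$ with $w\in\varpi^{-m}J^\perp$. If $c$ is large, every $g$ in the stated group fixes $\phi$ and has $gw-w\in2\varpi^mJ$. Hence $\omega(g)\rho(w)\phi=\rho(gw)\phi=\rho(w)\phi$. The dimension follows from the formula above.
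\end{proof}

Suppose that $x_1,\dots,x_r$ and $x'_1,\dots,x'_r$ span isotropic subspaces of $V$, and that $(x'_i,x_j)=\delta_{ij}$. Let $V_1$ be the orthogonal complement of these vectors, and $W_1=V_1\otimes V'$. The \emph{mixed model} realises $\omega$, with its $L^2$ inner product, on the Schwartz functions of $z\in V'^{\,r}$ with values in the Weil representation $(\omega_1,\rho_1)$ of $W_1$. For $y\in V'^{\,r}$, $w\in W_1$ and $h\in G'$,
\begin{equation}\label{mixed}
\begin{aligned}
\rho(\textstyle\sum x_i\otimes y_i)\phi(z)&=\psi(\textstyle\sum\tr(z_i,y_i))\phi(z),&\qquad \rho(w)\phi(z)&=\rho_1(w)\phi(z),\\
\rho(\textstyle\sum x'_i\otimes y_i)\phi(z)&=\phi(z+y),& \omega(h)\phi(z)&=\omega_1(h)\phi(h^{-1}z).
\end{aligned}
\end{equation}
When $r=1$ we write $x,x'$ for $x_1,x_1'$. For $u\in V_1$ and $b\in E_v$ with $b^\iota=-\eta b$, let $e(u,b)\in G^0$ be the unipotent element
\[
x\mapsto x,\qquad u_1\mapsto u_1-\eta(u_1,u)x\quad(u_1\in V_1),\qquad x'\mapsto x'+u-\eta\big(\tfrac12(u,u)+b\big)x.
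\]
It acts by
\begin{equation}\label{unipotent}
\omega(e(u,b))^{-1}\phi(z)=\psi\big(\tfrac12\tr(b(z,z))\big)\,\rho_1(u\otimes z)\phi(z).
\end{equation}

\subsection{The Global Theory}

Write $[G]=G(F)\backslash G(\A)$. For $\phi\in\omega$, let $\theta_\phi$ be the theta kernel on $[G]\times[G']$. The lift of a cusp form $f$ on $G'$ is $\theta(\phi,f)(g)=\int_{[G']}\theta_\phi(g,h)f(h)\,dh$. Part (i) of the next theorem is the Rallis inner product formula in the convergent range.

\begin{theorem}[Li \cite{Li90,Li92}]\label{Li}
Assume \eqref{range}.
\begin{itemize}
\item[(i)] Lifts of cusp forms are square integrable. For suitable Haar measures,
\[
\langle\theta(\phi,f),\theta(\phi',f')\rangle=\int_{G'(\A)}\langle\omega(h)\phi,\phi'\rangle\langle hf,f'\rangle\,dh,
\]
and the integral converges absolutely.
\item[(ii)] The analogous integral over $G'(\R)$ is a nonzero positive semidefinite form on $\omega_\infty\otimes\sigma$, and the resulting unitary representation of $G(\R)$ is $\pi$.
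\end{itemize}
\end{theorem}

Let $\Pi$ be the space of $G'(\A_f)$-smooth vectors in $\Hom_{G'(\R)}(\sigma,L^2_{\rm cusp}([G']))$. By Theorem \ref{Li}, the lift attaches to each $\Phi\in\omega_f\otimes\Pi$ an element $\theta_\Phi\in\Hom_{G(\R)}(\pi,L^2([G]))$. The map $\Phi\mapsto\theta_\Phi$ is $G(\A_f)$-equivariant, it is invariant under the diagonal action of $G'(\A_f)$, and
\begin{equation}\label{rallis}
\langle\theta_\Phi,\theta_{\Phi'}\rangle=\int_{G'(\A_f)}\langle h\Phi,\Phi'\rangle\,dh.
\end{equation}

\section{Counting Cohomological Theta Lifts}\label{reduction}

\subsection{Cusp Forms on $G'$}

We use the limit multiplicity theorem of Savin \cite{Sv}, due to DeGeorge and Wallach \cite{DW} in the cocompact case. Let $\tau$ be a discrete series representation of a connected semisimple linear group $H$, and let $\Gamma_\ell$ be a tower of normal congruence subgroups of an arithmetic lattice in $H$, with trivial intersection. The theorem says that the multiplicity of $\tau$ in $L^2_{\rm cusp}(\Gamma_\ell\backslash H)$ is asymptotic to a positive constant times $\Vol(\Gamma_\ell\backslash H)$.

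\begin{lemma}\label{count}
Fix $V'$.
\begin{itemize}
\item[(i)] If $K'\subset G'(\A_f)$ is compact and open, then $\dim(R\otimes\Pi)^{K'}\ll_{K'}\dim R$ for every finite dimensional smooth representation $R$ of $K'$.
\item[(ii)] For a fixed lattice $L'$ and ideal $\Cc'$, and large $\ell$, we have $\dim\Pi^{K'(\Cc'\p^\ell)}\gg(N\p)^{\ell\dim G'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_1$ be the real points of the derived group of the identity component of $G'$, and let $H$ be the identity component of $H_1$. As $G'(\R)$ has a discrete series, $G'(\R)/H$ is compact, and $\sigma|_H$ is a finite sum of discrete series representations $\tau$.

(i) The space $[G']/K'$ is a finite union of quotients $\Gamma\backslash G'(\R)$. After passing to subgroups of finite index, we may assume that each $\Gamma$ is torsion free and lies in $H$. By Frobenius reciprocity it suffices to bound the multiplicity of each $\tau$ in the $R$-valued cusp forms for $\Gamma$ on $H$. Now $\tau$ has nonzero relative Lie algebra cohomology with coefficients in some finite dimensional module $U$ \cite[II.5]{BW}, and cuspidal cohomology injects into group cohomology \cite{Bo}. So the multiplicity is at most $\dim H^*(\Gamma,U\otimes R)$. This is $O(\dim R)$, because $\Gamma$ has a finite classifying complex \cite{BS}.

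(ii) Let $K'$ be the stabiliser of $L'$, let $K'_\ell=K'(\Cc'\p^\ell)$, and let $\Gamma$ and $\Gamma_\ell$ be their intersections with $G'(F)$. For large $\ell$ we have $\Gamma_\ell\subset H_1$. Either $H_1=H$, or $H_1$ is a product of special orthogonal groups and its discrete series are induced from $H$. In both cases, Frobenius reciprocity and Savin's theorem show that $\sigma$ occurs $\gg|\Gamma/\Gamma_\ell|$ times in $L^2_{\rm cusp}(\Gamma_\ell\backslash G'(\R))$. Finally, $[G']/K'_\ell$ contains $|K'/K'_\ell|/|\Gamma/\Gamma_\ell|$ copies of $\Gamma_\ell\backslash G'(\R)$, and $|K'/K'_\ell|\asymp(N\p)^{\ell\dim G'}$.
\end{proof}

\subsection{Definitions and Twists}\label{definitions}

Let $\mu=\det G$, which is trivial, $\{\pm1\}$ or $U(1)$. We let $\alpha$ run over the characters of $\mu(F)\mu(\R)\backslash\mu(\A)$, regarded as functions on $[G]$. Let $\MM\subset\Hom_{G(\R)}(\pi,L^2([G]))$ be the span of all $\alpha\theta_\Phi$, for all $V'$. Its elements send smooth vectors to smooth functions, which we may restrict to $G^0(\A)$. Then $m^0_\theta(\pi,\n)$ is the dimension of the space of restrictions of $\MM^{K(\n)}$. (If $\pi$ is reducible on $G^0(\R)$, counting its constituents instead changes this by a bounded factor.)

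\begin{lemma}\label{restriction}
If the restriction of $\theta_\Phi$ to $G^0(\A)$ vanishes, then $\theta_\Phi=0$.
\end{lemma}

\begin{proof}
Choose $K(\n)$ fixing $\Phi$. Every function $\theta$ in the image of $\theta_\Phi$ vanishes on the set $G(F)G^0(\A)G(\R)K(\n)$. The characteristic function of this set is the average of the finitely many $\alpha$ which are trivial on $K(\n)$, so $\sum_\alpha\langle\alpha\theta,\theta\rangle=0$. It therefore suffices to show that $\alpha\theta(\phi,f)$ is orthogonal to $\theta(\phi',f')$ when $\alpha\ne1$.

Choose a finite place $v$ with $\alpha_v\ne1$. As a function of $\phi_v$ and $\phi'_v$, the inner product is a functional on $\omega_v\otimes\overline{\omega}_v$. The matrix coefficients of $\rho$ identify this space with $\Ss(W_v)$, so we obtain a distribution on $W_v\simeq V_v^{n'}$ which transforms under $G(F_v)$ by $\alpha_v^{\pm1}$. Since $\mu$ is nontrivial, $n>2n'$, so any $n'$ vectors of $V_v$ are orthogonal to some anisotropic vector. The stabiliser of each point of $W_v$ therefore maps onto $\mu(F_v)$, and no orbit carries such a distribution. For an algebraic action this implies that the distribution is zero \cite[\S6]{BZ}.
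\end{proof}

\subsection{Reduction to Two Local Statements}

The next two propositions use the notation of section \ref{localreview}, and are proved in section \ref{local}.

\begin{prop}\label{generation}
\begin{itemize}
\item[(i)] For each finite $v$ and each $V'$, there is a small lattice $J\subset W$ such that, for all $k\ge0$, the space $\omega^{K^0(\varpi^k)}$ lies in the span of the $G'$-translates of $\omega^{\varpi^{\lfloor k/2\rfloor}J}$.
\item[(ii)] Let $v$ lie outside a certain finite set which does not depend on $V'$. If $V'$ is ramified at $v$ then $\omega^{K^0}=0$. Otherwise $\omega^{K^0}$ lies in the span of the $G'$-translates of $\phi^0$.
\end{itemize}
\end{prop}

\begin{prop}\label{test}
\begin{itemize}
\item[(i)] For each finite $v$ and each $L'\subset V'$, there is a $c\ge1$ with the following property. For every $\ell\ge c$ there is a family of $\gg q^{\ell(\dim W/2-\dim G')}$ vectors $\phi_i\in\omega^{K(\varpi^{\ell+c})}$ such that
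\[
\langle\omega(h)\phi_i,\phi_j\rangle=\delta_{ij}1_{K'(\varpi^\ell)}(h),\qquad h\in G'.
\]
\item[(ii)] If $v\notin S$ and $L'$ is self-dual, there is a $\phi'\in\omega$ with $\langle\omega(h)\phi^0,\phi'\rangle=1_{K'}(h)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\n=\Cc\p^k$. Averaging over $K(\n)$ shows that $\MM^{K(\n)}$ is spanned by elements $\alpha\theta_\Phi$ with $\Phi\in\omega_f^{K^0(\n)}\otimes\Pi$. As $\alpha=1$ on $G^0(\A)$, it suffices to bound the dimension of the span of these $\theta_\Phi$.

By Proposition \ref{generation}(ii), only spaces $V'$ which are unramified outside a fixed finite set can contribute. Their signatures are fixed, so by the Hasse principle they are finite in number. Fix one of them. Taking the tensor product of the local spaces in Proposition \ref{generation}, we obtain a finite dimensional space $R\subset\omega_f$ whose $G'(\A_f)$-translates span a space containing $\omega_f^{K^0(\n)}$. Only the factor of $R$ at $\p$ depends on $k$. By Lemma \ref{level} we have $\dim R\ll(N\p)^{k\dim W/2}$, and $R$ is stable under a compact open subgroup $K'$ which does not depend on $k$.

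Since $\Phi\mapsto\theta_\Phi$ is $G'(\A_f)$-invariant, we may replace $\Phi$ by an element of $R\otimes\Pi$, and then average it over $K'$. The span of the $\theta_\Phi$ is thus contained in the image of $(R\otimes\Pi)^{K'}$, and Lemma \ref{count}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
We first choose a space $V'$ with a lattice $L'$ which is self-dual outside $S'$. There is nothing to do if $V'$ is symplectic. Otherwise we take the form $\delta\sum a_iy_iz_i^\iota$, where the $a_i$ are $S'$-units with the signs required by $V'_\infty$. Here $\delta=1$, unless $V'$ is skew-Hermitian. In that case we take $\delta=-\delta^\iota\ne0$ of even valuation at each inert place outside $S'$. Such a $\delta$ exists by class field theory, because the product formula for norm residue symbols can be met at a real place.

Let $T$ consist of $\p$ and the finite places of $S'$, and let $c_v$ be the constants of Proposition \ref{test}(i). Apply that proposition with $\ell=k-c_\p$ at $\p$ and $\ell=c_v$ at the other places of $T$, and take tensor products. Put
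\[
\Cc'=\prod_{v\in T\setminus\{\p\}}v^{c_v},\qquad \Cc_0=\Cc'^2,\qquad \n'=\Cc'\p^{k-c_\p}.
\]
We obtain $\gg(N\p)^{k(\dim W/2-\dim G')}$ vectors $\phi_i\in\bigotimes_{v\in T}\omega_v$, whose matrix coefficients are $\delta_{ij}$ times the characteristic function of $\prod_{v\in T}K'_v(\n')$. Let $\phi^0=\bigotimes_{v\notin T}\phi^0_v$, and consider
\[
\Phi=\sum_i\phi_i\otimes\phi^0\otimes f_i,\qquad f_i\in\Pi^{K'(\n')}.
\]
These vectors are fixed by $K(\Cc_0\p^k)$. By Lemma \ref{count}(ii) they form a space of dimension $\gg(N\p)^{k\dim W/2}$. By Lemma \ref{restriction}, it remains to show that $\theta_\Phi=0$ implies $\Phi=0$.

For a finite set $U$ of finite places outside $T$, let $\phi^U$ be obtained from $\phi^0$ by replacing its factors at $U$ with the vectors of Proposition \ref{test}(ii). If $\theta_\Phi=0$, then \eqref{rallis} with $\Phi'=\phi_j\otimes\phi^U\otimes f_j$ gives
\[
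\int_{\{h\in G'(\A_f^T)\,:\,h_v\in K'_v\text{ for }v\in U\}}\langle\omega(h)\phi^0,\phi^0\rangle\langle hf_j,f_j\rangle\,dh=0,
\]
where $\A_f^T$ denotes the finite adeles away from $T$. The integral converges absolutely when $U$ is empty. As $U$ grows, its domain decreases to $\prod_{v\notin T}K'_v$, where the integrand is $\|f_j\|^2$. Dominated convergence gives $f_j=0$ for all $j$.
\end{proof}

\section{Application of the Heisenberg Group}\label{local}

In this section $v$ is a fixed finite place, and we return to the notation of section \ref{localreview}.

\subsection{The Upper Bound}

We use the mixed model with $r=1$. Changing $L$ shifts the filtration $K^0(\varpi^k)$ by a bounded amount, which does not affect Proposition \ref{generation}(i). We may therefore assume that
\[
L=\OO x\oplus L_1\oplus\OO x',\qquad L_1\subset V_1,\quad (L_1,L_1)\subset2\OO.
\]
If $v\notin S$, the original lattice already has this form. The group $K^0(\varpi^k)$ contains $e(u,b)$ whenever $u\in\varpi^kL_1$ and $b\in\varpi^k\OO$. The stabiliser $K$ of $L$ also contains the isometry $x\mapsto x'$, $x'\mapsto\eta x$ which fixes $V_1$. Hence
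\begin{equation}\label{orbit}
Kx\text{ contains $x$, $x'$, and a vector in $x'+u+\OO x$ for every $u\in L_1$.}
\end{equation}
Put $Y=L\cap x^\perp=\OO x\oplus L_1$. Let $D$ be the index of the forms $(\cdot,u)$, $u\in L_1$, in $\Hom_\OO(L_1,\OO)$, and let $j$ be the least positive integer with
\[
q^j>36n^3D.
\]
For almost all $v$ we have $D=j=1$.

Let $\dd=\{a\in E_v:\psi(\tr(a\OO))=1\}$, which equals $\OO$ if $v\notin S$. The dual of an $\OO$-lattice $M\subset V'$ is $M^*=\{z:(z,M)\subset\dd\}$. We call $M$ small if $L\otimes M$ is small, which means that $(M,M)\subset2\dd$. A vector $\xi\in\omega^{L\otimes M}$ is \emph{new at $M$} if $P(L\otimes N)\xi=0$ for every small lattice $N\supsetneq M$.

\begin{lemma}\label{key}
Let $M$ be small and $k\ge0$. If a nonzero vector $\xi$ is new at $M$ and fixed by $K^0(\varpi^k)$, then $4\varpi^{k+j-1}M^*\subset M$.
\end{lemma}

\begin{proof}
Assume that $\|\xi\|=1$, and put $M_1=2\varpi^{k+j-1}M^*$. We shall show that $L\otimes2M_1$ hardly moves $\xi$.

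\smallskip\noindent\emph{Step 1: outside $M_1^*$, the function $\xi$ is invariant under a hyperplane.}
Suppose that $\xi(z)\ne0$. By \eqref{mixed} and \eqref{unipotent}:
\begin{itemize}
\item invariance under $x\otimes M$ gives $z\in M^*$;
\item invariance under $e(0,\varpi^k(a-\eta a^\iota))$ for $a\in\OO$ gives $\varpi^k(z,z)\in\dd$;
\item invariance under $e(u,0)$ for $u\in\varpi^kL_1$ shows that $L_1\otimes\varpi^kz$ fixes $\xi(z)$.
\end{itemize}
It follows that $M_z=M+2\varpi^k\OO z$ is small, and that $(\rho(w)\xi)(z)=\xi(z)$ for all $w\in Y\otimes M_z$.

Let $\NN$ be the set of small lattices $N\supset M$ such that $N/M\simeq\OO/\q^j$ for some maximal ideal $\q$ of $\OO$. If $z\notin M_1^*$, that is, if $2\varpi^{k+j-1}z\notin M$, then the cyclic module $M_z/M$ is not killed by $\varpi^{j-1}$. So $M_z$ contains some $N\in\NN$, and $(P(Y\otimes N)\xi)(z)=\xi(z)$. Now $P(x\otimes M_1)$ is multiplication by the characteristic function of $M_1^*$. Integrating $\|\xi(z)\|^2$ over $z\notin M_1^*$ therefore gives the case $g=1$ of
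\begin{equation}\label{union}
\|\xi-P(gx\otimes M_1)\xi\|^2\le\sum_{N\in\NN}\|P(gY\otimes N)\xi\|^2,\qquad g\in K.
\end{equation}
The general case follows, since $\omega(g)^{-1}\xi$ satisfies the same hypotheses as $\xi$.

\smallskip\noindent\emph{Step 2: there are many more hyperplanes than lattices.}
Fix $N\in\NN$ with $N/M\simeq\OO/\q^j$, and let $Q=|\OO/\q|\ge q$. The group $L\otimes N$ acts on $\omega^{L\otimes M}$ through $L/\q^jL$. So $P(gY\otimes N)\xi$ depends only on the image of $gY$ in $L/\q^jL$, which is the kernel of $(\cdot,gx)$ modulo $\q^j$. If $gx\in x'+u+\OO x$, this form takes the value $\eta$ at $x$ and equals $(\cdot,u)$ on $L_1$. By \eqref{orbit}, at least $Q^{j(n-2)}/D$ different hyperplanes occur in this way.

The sum of two different hyperplanes contains $\q^{j-1}L/\q^jL$. As $\xi$ is new, it has no component fixed by this subgroup. The projections of $\xi$ attached to different hyperplanes are therefore orthogonal. The hyperplanes form one $K$-orbit, so for the Haar probability measure on $K$,
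\[
\int_K\|P(gY\otimes N)\xi\|^2\,dg\le DQ^{-j(n-2)}.
\]
There are at most two ideals $\q$. For each of them, the number of $N$ is at most $|\mathbb P^{n'-1}(\OO/\q^j)|\le2Q^{j(n'-1)}$. Since $n\ge n'+2$, averaging \eqref{union} gives
\begin{equation}\label{average}
\int_K\|\xi-P(gx\otimes M_1)\xi\|^2\,dg\le4Dq^{-j}<\frac1{9n^3}.
\end{equation}

\smallskip\noindent\emph{Step 3: an almost invariant vector has an invariant component.}
By \eqref{orbit}, the orbit $Kx$ contains a basis $a_1=x',\,a_2=x,\,a_3,\dots,a_n$ of $L$. Summing \eqref{average} over this basis, we find a $g\in K$ with $\|\xi-P(ga_i\otimes M_1)\xi\|<1/(3n)$ for all $i$. Hence
\[
\|\rho(ga_i\otimes y)\xi-\xi\|<\frac2{3n}\qquad(y\in M_1,\ 1\le i\le n).
\]
For $y,y'\in M_1$, the commutator of $\rho(ga_1\otimes y)$ and $\rho(ga_2\otimes y')$ is the scalar $\psi(\tr(y,y'))$. It moves $\xi$ by less than $8/(3n)<1$. The same holds for all its powers, which are commutators of the same form, so the scalar is $1$. Thus $(M_1,M_1)\subset\dd$. As $M_1\subset M^*$, the lattice $N=M+2M_1$ is small.

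Every element of $L\otimes N$ is the sum of an element of $L\otimes M$ and $n$ elements $ga_i\otimes y_i$ with $y_i\in M_1$. It therefore moves $\xi$ by less than $2/3$, and averaging gives $P(L\otimes N)\xi\ne0$. Since $\xi$ is new, $N=M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generation}]
For small $M$, let $\omega(M)$ be the finite dimensional space of vectors fixed by both $K^0(\varpi^k)$ and $L\otimes M$. Every vector in $\omega^{K^0(\varpi^k)}$ lies in one of these spaces. The projections $P(L\otimes N)$ commute with $K$, so a vector of $\omega(M)$ which is orthogonal to all $\omega(N)$ with $N\supsetneq M$ is new. Lemma \ref{key} and induction on $|M^*/M|$ now give
\begin{equation}\label{span}
\omega^{K^0(\varpi^k)}\subset\sum_M\omega^{L\otimes M},\qquad\text{summed over the small $M$ containing }4\varpi^{k+j-1}M^*.
\end{equation}

If $v\notin S$, $q>36n^3$ and $k=0$, the lattices in \eqref{span} are self-dual. There are none if $V'$ is ramified, and otherwise they form one $G'$-orbit. This proves (ii).

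In general, a lattice in \eqref{span} satisfies $(\varpi^mM^*,\varpi^mM^*)\subset\dd$ for an integer $m=k/2+O(1)$. So $\varpi^mM^*$ lies in a lattice $\Lambda$ which is maximal subject to $(\Lambda,\Lambda)\subset\dd$, and dualising gives $M\supset\varpi^m\Lambda^*$. These maximal lattices satisfy $\varpi\Lambda^*\subset\Lambda$, so they have bounded discriminant and fall into finitely many $G'$-orbits. Hence there is a fixed small lattice $\Lambda_0$ such that every $M$ in \eqref{span} contains a $G'$-translate of $\varpi^{\lfloor k/2\rfloor}\Lambda_0$. This proves (i), with $J=L\otimes\Lambda_0$.
\end{proof}

\subsection{The Lower Bound}\label{lower}

\begin{proof}[Proof of Proposition \ref{test}]
We use the mixed model with $r=n'$. By \eqref{mixed}, for compact open sets $C,C'\subset V'^{\,n'}$ and vectors $u,u'\in\omega_1$,
\begin{equation}\label{coefficient}
\langle\omega(h)(1_C\otimes u),1_{C'}\otimes u'\rangle=\Vol(hC\cap C')\,\langle\omega_1(h)u,u'\rangle.
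\end{equation}

(i) Fix a small lattice $J_1\subset W_1$, and let $c_1\ge1$ be a constant for it as in Lemma \ref{level}. Given $\ell\ge c_1$, put $m=\lfloor(\ell-c_1)/2\rfloor$, so that $K'(\varpi^\ell)$ fixes $\omega_1^{\varpi^mJ_1}$. Consider the cosets of $(\varpi^{\ell-m}L')^{n'}$ which consist of bases of $\varpi^{-m}L'$. The group $GL(L'/\varpi^\ell L')$ permutes them simply transitively, so $K'/K'(\varpi^\ell)$ permutes them freely. If $hC$ meets $C'$ for two such cosets, then $h$ sends one basis of $\varpi^{-m}L'$ to another, so $h\in K'$ and $hC=C'$.

Let $C$ run over representatives for the $K'$-orbits of these cosets, and $u$ over an orthonormal basis of $\omega_1^{\varpi^mJ_1}$. By \eqref{coefficient}, the vectors $\Vol(C)^{-1/2}1_C\otimes u$ have the required matrix coefficients. Since $\dim W=2[E:F]n'^2+\dim W_1$, their number is
\[
\frac{|GL(L'/\varpi^\ell L')|}{|K'/K'(\varpi^\ell)|}\,\dim\omega_1^{\varpi^mJ_1}\asymp q^{\ell([E:F]n'^2-\dim G'+\dim W_1/2)}=q^{\ell(\dim W/2-\dim G')}.
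\]
They are supported in $(\varpi^{-m}L')^{n'}$, are invariant under translation by $(\varpi^{m+c_1+1}L')^{n'}$, and take values in $\omega_1^{\varpi^mJ_1}$. By \eqref{mixed} they lie in $\omega^{\varpi^mJ}$ for a small lattice $J$ which does not depend on $\ell$. Lemma \ref{level} then shows that they are fixed by $K(\varpi^{\ell+c})$, for a constant $c\ge c_1$.

(ii) As $L$ is self-dual, we may choose the $x_i$ and $x'_i$ in $L$. Then $\phi^0=1_{L'^{\,n'}}\otimes u$, where $u$ is fixed by $K'$. Let $C$ be the set of bases of $L'$. If $hL'^{\,n'}$ meets $C$, then $hL'\supset L'$, and so $h\in K'$ because $h$ preserves volume. By \eqref{coefficient}, a multiple of $1_C\otimes u$ is the required vector $\phi'$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
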